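# Differentiability from bounds on centered means

Claude

*Autonomous unpublished manuscript*

## Abstract

The theorem of Calderón and Zygmund on $L^p$-differentiability, and its extension to the mollifiers of Bourgain, Brezis, and Mironescu, imply that the nonlocal gradients of a Sobolev function converge almost everywhere. We prove converses which apply to any locally integrable function on any set. If each component of the slope of the least squares affine fit on small balls is bounded on one side at every point of a set, then the function is approximately differentiable almost everywhere on that set. The gradient may be replaced by any elliptic operator. For two-sided bounds on the nonlocal gradient or the mean value Laplacian, we allow every compactly supported radial mollifier that is mildly integrable at the origin. This extends theorems of Khintchine and of Marcinkiewicz and Zygmund to all dimensions. The main ingredient is a local Fatou theorem for the heat equation which needs only a one-sided bound along vertical lines, and which is false for harmonic functions.

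## 1 Introduction

### 1.1 Symmetric derivatives in several variables

Calderón and Zygmund [10] showed that a Sobolev function has, at almost every point, a first order Taylor expansion whose remainder is small in the mean. Spector [22] extended this to general radial non-increasing mollifiers, and characterized $W^{1,p}$ by an integrated form of the expansion. In such conditions the absolute value is inside the average. We ask what can be concluded when it is outside, so that the values of $f$ are allowed to cancel. On the line the answer is classical.

**Theorem 1.1 (Khintchine [16])** *Let $f:\mathbb R\to\mathbb R$ be measurable. If*
$$\liminf_{r\to0}\frac{f(x+r)-f(x-r)}{2r}>-\infty$$
*for every $x\in E$, then $f$ is differentiable at almost every point of $E$.*

Marcinkiewicz and Zygmund [18] treated two-sided bounds on symmetric differences of higher order, and Ash [5] treated general finite differences. Averaged difference quotients in one variable were studied in [18, 21]. The several variable form of the theory of Stein and Zygmund ([24], [23, Chapter VIII]) takes the absolute value of the difference in each direction separately. We know of no earlier result of this kind which permits cancellation over whole spheres.

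The natural symmetric derivative of $f\in L^1_{loc}(\mathbb R^N)$ is
$$D_rf(x):=\frac{N+2}{r^2}\fint_{B(0,r)}f(x+h)\,h\,dh,$$
the gradient of the least squares affine fit to $f$ on $B(x,r)$. It detects the following property.

**Definition 1.2** *A function $f$ is approximately differentiable of order $k$ at $x$ if there are a polynomial $P_x$ of degree at most $k$ and a measurable set $K$ of density one at $x$ such that $f(y)-P_x(y)=o(|y-x|^k)$ as $y\to x$ in $K$.*

Our first result extends Khintchine's theorem to $\mathbb R^N$. We say that a quantity is *bounded on one side* if it is bounded above or bounded below. The side and the bound may depend on the point and on the component.

**Theorem 1.3** *Let $f\in L^1_{loc}(\mathbb R^N)$ and $E\subset\mathbb R^N$. Suppose that for every $x\in E$ each component of $D_rf(x)$ is bounded on one side as $r\to0$. Then $f$ is approximately differentiable at almost every point of $E$.*

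Since $D_rf(x)$ is a weighted average over $s<r$ of $\frac Ns\fint_{S^{N-1}}f(x+s\omega)\,\omega\,d\omega$, the hypothesis may instead be imposed on these spherical quotients. For $N=1$ they are the quotients of Theorem 1.1. The conclusion of Theorem 1.3 cannot be improved to $L^1$-differentiability, even if $f$ is continuous and $D_rf\to0$ on $E$ (Counterexample 5.2).

One does not need the whole gradient. A differential operator $A=\sum_{|\gamma|=k}A_\gamma\partial^\gamma$ of order $k\geq1$, with constant real matrix coefficients, is *elliptic* if its symbol $A(\xi)=\sum A_\gamma\xi^\gamma$ is injective for all $\xi\in\mathbb R^N\setminus\{0\}$.

**Theorem 1.4** *Let $A$ be elliptic of order $k$, let $\kappa\ge k$, and put $\varphi_r(h)=r^{-N}(1-|h|^2/r^2)_+^\kappa$. Let $f\in L^1_{loc}(\mathbb R^N;\mathbb R^d)$, and suppose that for every $x\in E$ each component of $A(f*\varphi_r)(x)$ is bounded on one side as $r\to0$. Then $f$ is approximately differentiable of order $k$ at almost every point of $E$.*

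If $Af$ is a measure, the hypothesis holds almost everywhere, and one recovers the approximate differentiability known from [1, 2, 10, 20]. Theorem 1.4 uses no information about $Af$ other than its radial means centered at points of $E$.

### 1.2 Connections to general mollifiers and to the heat equation

For radial non-increasing mollifiers $\rho_\epsilon$ as in Bourgain, Brezis, and Mironescu [7], the pointwise result of [22] (see also [8]) gives almost everywhere convergence of the nonlocal gradients
$$N\int\big(f(x+h)-f(x)\big)\frac{h}{|h|^2}\,\rho_\epsilon(h)\,dh \tag{1.1}$$
of Mengesha and Spector [19], when $f$ is a Sobolev function. We prove a converse for dilations of a fixed kernel.

Let $\rho$ be a finite real measure on $\mathbb R^N$ with compact support, invariant under the orthogonal group, such that
$$\int|h|^{-a}\,d|\rho|(h)<\infty\quad\text{for some }a>0. \tag{1.2}$$
This allows surface measure on a sphere, and every compactly supported radial density in $L^q$ with $q>1$. No sign or monotonicity is required. Define
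$$\nabla^\rho_\epsilon f(x):=\int\frac{f(x+\epsilon h)-f(x)}{\epsilon}\,\frac h{|h|}\,d\rho(h),\qquad \Delta^\rho_\epsilon f(x):=\int\frac{f(x+\epsilon h)-f(x)}{\epsilon^2}\,d\rho(h).$$
For Borel $f\in L^1_{loc}$ and almost every $x$, these integrals converge absolutely for almost every $\epsilon$. Bounds on them are understood up to a null set of $\epsilon$.

**Theorem 1.5** *Let $f\in L^1_{loc}(\mathbb R^N)$ and $E\subset\mathbb R^N$.*

*(i) If $\int|h|\,d\rho\ne0$ and $\nabla^\rho_\epsilon f(x)=O(1)$ as $\epsilon\to0$ for every $x\in E$, then $f$ is approximately differentiable at almost every point of $E$.*

*(ii) If $\int|h|^2d\rho\ne0$ and $\Delta^\rho_\epsilon f(x)=O(1)$ as $\epsilon\to0$ for every $x\in E$, then $f$ is approximately differentiable of order two at almost every point of $E$.*

For $N\geq2$, part (i) covers (1.1) whenever the $\rho_\epsilon$ are the dilates of a bounded, compactly supported radial function. Part (ii) covers the generalized Laplacians of Blaschke and Privalov, which are defined by means over spheres and balls. A one-sided bound does not suffice in (ii) (Counterexample 5.3).

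All of these results rest on a theorem about the heat kernel $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. We say that $u$ has a *parabolic limit* at $x$ if $u(y,t)$ has a finite limit as $t\to0$ with $|y-x|\le c\sqrt t$, for every $c>0$.

**Theorem 1.6** *Let $T$ be a real tempered distribution on $\mathbb R^N$ and let $u(\cdot,t)=G_t*T$. For almost every $x$, either $u$ has a parabolic limit at $x$, or*
$$\liminf_{t\to0}u(x,t)=-\infty\quad\text{and}\quad\limsup_{t\to0}u(x,t)=+\infty.$$

The local Fatou theorems of Hattemer [13] and Kemper [15] assume a bound in a whole parabolic region over each point, whereas Theorem 1.6 uses only the vertical line. Fefferman and Stein [12] compare vertical and nontangential maximal functions in $L^p$ norm. That comparison does not localize to a measurable set, and the analogue of Theorem 1.6 for the Poisson kernel is false. Indeed, there are nonzero holomorphic functions in the disc, of arbitrarily slow growth, with radial limit zero almost everywhere [6, 14]. Their real parts are Poisson integrals of distributions, and by the theorems of Privalov and Plessner they have nontangential limits almost nowhere. A related dichotomy for trigonometric series in one variable is due to Konyagin [17].

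Our proofs borrow several ideas. Propagation of smallness from measurable sets is used as in the observability theory of the heat equation [3]. One-sided bounds require more, and here we adapt the observation of Donnelly and Fefferman [11] that an analytic function has bounded growth on most cubes of the size of its wavelength. The final decomposition is modeled on that of Calderón and Zygmund [10].

Section 2 collects some estimates for holomorphic functions. Theorem 1.6 is proved in Section 3. Section 4 reduces general mollifiers to the heat kernel. Section 5 contains the proofs of Theorems 1.3, 1.4, and 1.5, followed by the counterexamples.

## 2 Preliminaries

A function is *caloric* if it solves $\partial_tu=\Delta u$. We write $|E|$ for Lebesgue measure and $u^\pm=\max(\pm u,0)$. The letters $c,C$ denote positive constants whose values may change. We use four classical facts.

* **Regularized distance** [23, Chapter VI]. If $\delta\ge0$ is $\eta$-Lipschitz on $\mathbb R^N$, there is a function $\tilde\delta$, smooth on $\{\delta>0\}$, with $\delta/C\le\tilde\delta\le C\delta$, $|\nabla\tilde\delta|\le C\eta$, and $\tilde\delta|D^2\tilde\delta|\le C\eta^2$, where $C=C(N)$. (Regularize the distance to the epigraph of $\delta/\eta$.)
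* **The Marcinkiewicz integral** [23, Chapter I]. If $F$ is closed, then $\int_{B(x,1)}\operatorname{dist}(z,F)^2|x-z|^{-N-2}dz<\infty$ for almost every $x\in F$.
* **The Remez inequality** [9]. The supremum of a polynomial of degree $j$ on a ball is at most $C^j$ times its supremum on any subset having at least half the measure. Here $C$ depends only on the dimension.
* **Widder's theorem** [4]. A nonnegative caloric function $V$ on $\mathbb R^{N+1}$ satisfies $V(\cdot,t)=G_{t-s}*V(\cdot,s)$ for $s<t$. Since $\partial_tG_t\ge-NG_t/(2t)$, letting $s\to-\infty$ shows that $\partial_tV\ge0$.

We first extend caloric functions to complex arguments.

**Lemma 2.1** *Let $u$ be caloric on $\mathbb R^N\times(0,\infty)$, and let $t>0$ and $0<\beta\le1/25$. Suppose $|u(y,s)|\le Ae^{\beta|y|^2/s}$ for all $y$ and all $s\ge t/2$. Then $u$ extends holomorphically to $\zeta\in\mathbb C^N$, $|\tau-t|\le t/4$, with*
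$$|u(\zeta,\tau)|\le CAe^{C|\zeta|^2/t},\qquad C=C(N).$$

**Proof.** By Tychonoff's uniqueness theorem, $u(\cdot,\tau)=G_{\tau-t/2}*u(\cdot,t/2)$ for real $\tau$ in this range. For complex $\tau$, the number $s=\tau-t/2$ satisfies $\operatorname{Re}(1/s)\ge4/(9t)$ and $|1/s|\le4/t$. Hence
$$|G_s(\zeta-y)|\le Ct^{-N/2}\exp\Big(\frac{-|y|^2/9+2|\zeta||y|+|\zeta|^2}{t}\Big).$$
Since $2\beta<1/9$, the convolution converges and obeys the stated bound. ∎

The next lemma is a form of the two-constants theorem.

**Lemma 2.2** *For each $\vartheta\in(0,1)$ there is $\delta>0$ with the following property. Let $g$ be holomorphic in the unit ball of $\mathbb C^N$ with $|g|\le\Lambda$, and let $0<m\le\Lambda$. If $|g|\le m$ on the real unit ball outside a set of relative measure $\delta^N$, then $|g(0)|\le m^{1-\vartheta}\Lambda^\vartheta$.*

**Proof.** We may assume $m<\Lambda$. By polar coordinates there is a real unit vector $\omega$ such that $|g(s\omega)|\le m$ for $s\in[0,1)$ outside a set of length $\delta$. The function
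$$v(w)=\frac{\log(|g(w^2\omega)|/m)}{\log(\Lambda/m)}$$
is subharmonic and at most $1$ in the unit disc. It is nonpositive on $(-1,1)$ outside a set of length $2\sqrt\delta$. Harmonic measure in the two half-discs gives $v(w)\le C|w|+\min(1,\sqrt\delta/|\operatorname{Im}w|)$. Average this over a circle $|w|=r$ with $Cr\le\vartheta/2$, and then take $\delta$ small. ∎

For $\lambda\ge1$, let $\mathcal H_\lambda$ be the class of functions $g$ that are holomorphic in $\{|\zeta|<8\}\subset\mathbb C$, real on the real axis, and satisfy $|g|\le e^\lambda$ and $\max_{[-1,1]}|g|\ge e^{-\lambda}$.

**Lemma 2.3** *There is an absolute constant $C$ such that the following hold.*

*(a) If $g\in\mathcal H_\lambda$, then $\int_{-1}^1|\log|g||\,dx\le C\lambda$.*

*(b) If $g\in\mathcal H_\lambda$ and $A\ge1$, then for $x\in[-1,1]$ outside a set of measure $C/A$,*
$$|g(x+w)|\le|g(x)|\exp(C+CA^2\lambda^2|w|^2)\quad\text{for all complex }|w|\le1.$$

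*(c) If $g_n\in\mathcal H_{\lambda_n}$ and $(g_n'/(\lambda_ng_n))^-\to0$ in measure on $[-1,1]$, then*
$$\limsup_n\lambda_n^{-1}\log|g_n(0)|\le\limsup_n\lambda_n^{-1}\log\max_{[1/2,1]}|g_n|.$$

**Proof.** Choose $x_1\in[-1,1]$ with $|g(x_1)|\ge e^{-\lambda}$. By Jensen's formula centered at $x_1$, the function $g$ has at most $C\lambda$ zeros $\zeta_j$ in $|\zeta|\le4$. The quotient $g/\prod(\zeta-\zeta_j)$ is bounded by $e^\lambda$ in $|\zeta|\le5$, by the maximum principle, and its modulus at $x_1$ is at least $e^{-C\lambda}$. Harnack's inequality therefore gives
$$g=e^H\prod_j(\zeta-\zeta_j),\qquad|\operatorname{Re}H|+|H'|+|H''|\le C\lambda\quad\text{for }|\zeta|\le3.$$
This proves (a).

On the real line, the imaginary part of $\sum(x-\zeta_j)^{-1}$ has $L^1$ norm at most $C\lambda$. Its real part is the Hilbert transform of a measure of mass at most $C\lambda$. Thus $|g'/g|\le A\lambda$ outside a set of measure $C/A$. Outside the intervals of radius $1/(A\lambda)$ about the points $\operatorname{Re}\zeta_j$, the sum $\sum|x-\zeta_j|^{-2}$ has integral at most $CA\lambda^2$. So this sum is at most $A^2\lambda^2$ outside a set of measure $C/A$. The inequality $\log|1+z|\le\operatorname{Re}z+|z|^2/2$ gives
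$$\log\Big|\frac{g(x+w)}{g(x)}\Big|\le\operatorname{Re}\frac{wg'(x)}{g(x)}+|w|^2\Big(C\lambda+\sum_j|x-\zeta_j|^{-2}\Big),$$
and (b) follows.

For (c), replace each zero of $g_n$ in the upper half-plane by its conjugate, and call the resulting points $\tilde\zeta_j$. In the upper half of the unit disc put
$$L_n=\lambda_n^{-1}\Big(H+\sum_j\log(\zeta-\tilde\zeta_j)\Big).$$
On the real axis $\operatorname{Re}L_n=\lambda_n^{-1}\log|g_n|$. For $0<y<1/2$ we have
$$\operatorname{Re}L_n(0)\le\operatorname{Re}L_n(iy)+Cy,\qquad\int_0^{3/4}|L_n'(x+iy)|\,dx\le C\log\frac1y. \tag{2.1}$$

Since $\operatorname{Im}(\zeta-\tilde\zeta_j)^{-1}\le0$, there is a constant $C_1$ such that $\Theta_n=L_n'-iC_1$ satisfies $\operatorname{Im}\Theta_n\le-1$. Take $\arg\Theta_n\in(-\pi,0)$. The function $\phi_n=(-\pi/2-\arg\Theta_n)^+$ is subharmonic and bounded by $\pi/2$, and by hypothesis it tends to zero in measure on $[-1,1]$. For fixed $y$, harmonic measure in the half-disc gives $\phi_n(x+iy)\le Cy+o(1)$, uniformly for $0\le x\le3/4$. Consequently
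$$\partial_x\operatorname{Re}L_n(x+iy)=\operatorname{Re}\Theta_n(x+iy)\ge-(Cy+o(1))\,|\Theta_n(x+iy)|.$$
Pass from $0$ to $iy$, then to $x+iy$, then down to $x$, and average over $x\in[1/2,3/4]$. By (2.1),
$$\operatorname{Re}L_n(0)\le\fint_{1/2}^{3/4}\operatorname{Re}L_n(x)\,dx+C(y+o(1))\log\frac1y.$$
Now let $n\to\infty$ and then $y\to0$. ∎

## 3 One-sided bounds and the heat equation

We begin by showing that a caloric function which is nonnegative at most points cannot decay rapidly.

**Lemma 3.1** *Let $\lambda_n\to\infty$ and $C_0\ge1$. Let $U_n(x,t)$ be holomorphic in the ball of radius $20$ in $\mathbb C^{N+1}$ and real at real points. Suppose*
$$\lambda_n\partial_tU_n=\Delta U_n,\qquad|U_n|\le e^{C_0\lambda_n},\qquad|U_n(0)|\ge1,$$
*and suppose that the measure of $\{U_n<0\}$ in the real ball $B(0,3)\subset\mathbb R^{N+1}$ tends to zero. Then*
$$\limsup_n\frac{\log|U_n(0)|}{\lambda_n}\le\limsup_n\ \max_{|x|\le1/8,\ 1/2\le t\le1}\frac{\log|U_n(x,t)|}{\lambda_n}.$$

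**Proof.** *Step 1.* We claim that $(\partial_tU_n/(\lambda_nU_n))^-\to0$ in measure on $B=B(0,2)$.

Fix $\kappa>0$. Lemma 2.3(a), applied to $\zeta\mapsto U_n(2\zeta\omega)$, and polar coordinates give $\int_B|\log|U_n||\le C\lambda_n$. Hence $|U_n|\ge e^{-C_\kappa\lambda_n}$ on a set $Z_n\subset B$ with $|B\setminus Z_n|\le\kappa$. For $p\in Z_n$ define the caloric function
$$V_{n,p}(q)=\frac{U_n(p+q/\lambda_n)}{|U_n(p)|}.$$

Fix a unit vector $\omega\in\mathbb R^{N+1}$. On each line $p'+2\zeta\omega$ that meets $Z_n$, where $p'\perp\omega$, the function $U_n$ belongs to $\mathcal H_{C_\kappa\lambda_n}$. By Lemma 2.3(b) and Fubini's theorem, for $p\in Z_n$ outside a set of measure $\kappa$,
$$|V_{n,p}(w\omega)|\le e^{C_\kappa(1+|w|^2)}\quad\text{for all complex }|w|\le\lambda_n. \tag{3.1}$$
By Fubini's theorem again, for $p\in B$ outside a set of measure $3\kappa$, the bound (3.1) holds for at least half of all directions $\omega$.

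For such $p$, expand $V_{n,p}=\sum P_j$ in homogeneous polynomials. Cauchy's estimates in the good directions, followed by the Remez inequality, give
$$\sup_{|q|\le1}|P_j(q)|\le e^{C_\kappa(1+R^2)}(C/R)^j\quad\text{for every }R\le\lambda_n.$$
Thus these functions $V_{n,p}$ are uniformly bounded on each compact subset of $\mathbb R^{N+1}$, for $n$ large.

For fixed $R$, the integral over $p\in B$ of $|\{q\in B(0,R):U_n(p+q/\lambda_n)<0\}|$ tends to zero. So we can choose $R_n\to\infty$ and discard a further set of $p$ of measure $o(1)$ in such a way that the remaining points satisfy $|\{V_{n,p}<0\}\cap B(0,R_n)|\le1/R_n$.

Let $p_n$ be any sequence of remaining points. By interior estimates, a subsequence of $V_{n,p_n}$ converges in $C^\infty_{loc}$ to a nonnegative caloric function $V$ on $\mathbb R^{N+1}$ with $V(0)=1$. Along this subsequence, by Widder's theorem,
$$\frac{\partial_tU_n(p_n)}{\lambda_nU_n(p_n)}\to\partial_tV(0)\ge0.$$
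As $\kappa$ is arbitrary, the claim follows.

*Step 2.* Suppose the conclusion fails. Pass to a subsequence along which the left side is a limit $a$, and choose $a'<a$ larger than the right side. Apply Lemma 2.2 to $U_n(\cdot/8,0)$, with $\vartheta$ so small that $(1-\vartheta)a'+\vartheta C_0<a$. It shows that for large $n$ the sets
$$\{x:|x|<1/8,\ |U_n(x,0)|>e^{a'\lambda_n}\}$$
have measure bounded below. By Step 1 and Fubini's theorem we can choose $x_n$ in these sets such that $g_n=U_n(x_n,\cdot)$ satisfies $(g_n'/(\lambda_ng_n))^-\to0$ in measure on $[-1,1]$. Since $g_n\in\mathcal H_{C\lambda_n}$, Lemma 2.3(c) shows that the right side is at least $a'$. This is a contradiction. ∎

For the rest of this section, $u$ is a real caloric function on $\mathbb R^N\times(0,\infty)$ satisfying
$$|u(y,t)|\le C(1+t^{-M})\quad\text{for some }C,M. \tag{3.2}$$
This holds for $G_t*T$ when $T$ has compact support. We next control $u$ everywhere by its values on a single vertical line.

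**Proposition 3.2** *Suppose $u\ge0$ on $E\times(0,\infty)$, where $E$ is measurable. Let $x\in E$ be a density point of $E$, and let $0<\beta\le1/25$. Then there is $C$ such that for all $r,t>0$ and $y\in\mathbb R^N$,*
$$|u(y,t)|\le C\Big(1+\sup_{s\ge r^2}u(x,s)\Big)\exp\frac{\beta(r^2+|y-x|^2)}t. \tag{3.3}$$

**Proof.** Take $x=0$ and set
$$W(r)=\sup_{y,t}|u(y,t)|\,e^{-\beta(r^2+|y|^2)/t},$$
which is finite by (3.2). If (3.3) fails, there are $r_n$ such that $W_n=W(r_n)$ satisfies
$$\frac{W_n}{1+\sup_{s\ge r_n^2}u(0,s)}\to\infty. \tag{3.4}$$
Choose $(y_n,t_n)$ with
$$|u(y_n,t_n)|\ge\tfrac12W_ne^{\beta R_n^2/t_n},\qquad R_n^2:=r_n^2+|y_n|^2.$$
By (3.2), $W_n\le C(1+t_n^{-M})e^{-\beta R_n^2/t_n}\le C(1+R_n^{-2M})$. Hence $t_n\to0$ and $R_n\to0$. After passing to a subsequence there are two cases.

*Case 1: $R_n^2/t_n\le K$ for all $n$.* The functions $u(\sqrt{t_n}\,z,t_n\tau)/W_n$ are bounded by $e^{\beta(K+|z|^2)/\tau}$. A subsequence converges locally uniformly to a caloric function $v$ with $v(\cdot,1)\not\equiv0$. Since $0$ is a density point of $E$, we have $v\ge0$. But (3.4) gives $v(0,\tau)=0$ for all $\tau\ge K$, which contradicts the strong maximum principle.

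*Case 2: $R_n^2/t_n\to\infty$.* With $c=1/80$, put
$$\lambda_n=cR_n^2/t_n,\qquad U_n(z,\tau)=u\big(y_n+cR_nz,\ t_n(1+c\tau)\big)/W_n.$$
These functions satisfy the hypotheses of Lemma 3.1: the complex bound comes from Lemma 2.1, and the condition on $\{U_n<0\}$ comes from density. We have $|U_n(0)|\ge\frac12e^{\beta\lambda_n/c}$. On the other hand, for $|z|\le1/8$ and $\tau\ge1/2$, the definition of $W_n$ gives
$$\frac{\log|U_n(z,\tau)|}{\lambda_n}\le\frac\beta c\cdot\frac{(1+c/8)^2}{1+c/2}<\frac\beta c.$$
This contradicts Lemma 3.1. ∎

The supremum in (3.3) stays bounded as $r\to0$ at almost every point.

**Proposition 3.3** *Suppose $u(x,t)$ is bounded on one side as $t\to0$ for every $x\in E$. Then for every $\beta>0$ and almost every $x\in E$ there is $C$ such that $|u(y,t)|\le Ce^{\beta|y-x|^2/t}$ for all $y$ and $t$.*

**Proof.** The set $E$ is covered by the closed sets $\{x:\inf_t(\pm u(x,t))\ge-j\}$. After changing sign and adding a constant, we may therefore assume that $E$ is closed and $u\ge0$ on $E\times(0,\infty)$. By letting $r\to0$ in (3.3), it suffices to prove that $\sup_tu(x,t)<\infty$ almost everywhere on $E$.

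Suppose not. Then there is a compact $F\subset E$ with $|F|>0$ on which this supremum is infinite and (3.3) holds with $\beta=1/25$ and a uniform constant. For large $\lambda$ and $x\in F$, let $r(x)^2$ be the largest $t$ with $u(x,t)=\lambda$. By (3.2), $r(x)\to0$ uniformly as $\lambda\to\infty$. By (3.3),
$$|u(y,t)|\le C\lambda\exp\frac{r(x)^2+|y-x|^2}t\qquad(x\in F). \tag{3.5}$$
Interior estimates then give $c\in(0,1/2)$ such that $u\ge\lambda/2$ on
$$Q_x=\{(y,t):|y-x|<cr(x),\ |t-r(x)^2|<cr(x)^2\}.$$

Fix a small $\eta>0$. In what follows, $c$ and $C$ do not depend on $\eta$ or $\lambda$. Define the positive $\eta$-Lipschitz function
$$\delta(y)=\max\Big\{\eta\operatorname{dist}(y,F),\ \sup_{x\in F}\big(r(x)-\eta|y-x|\big)\Big\}.$$
Given $y\in F$, choose $x\in F$ with $r(x)-\eta|y-x|\ge\delta(y)/2$. Then $|y-x|<r(x)/\eta$ and $r(x)\le\delta(x)\le2r(x)$. By Vitali's covering lemma we can select points $x_i$ with this last property such that the balls $B(x_i,r(x_i)/\eta)$ are disjoint and
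$$\sum_ir(x_i)^N\ge c\eta^N|F|. \tag{3.6}$$

Let $\tilde\delta$ be the regularization of $\delta$, and put $\tau=t/\tilde\delta(y)^2$. Choose $0<\tau_0<\tau_1$, depending only on $N$, so that $2\tau_0\le\tau\le\tau_1/2$ on every $Q_{x_i}$. Let $\theta$ increase from $0$ to $1$, with $\theta'(\tau)$ a constant multiple of $((\tau-\tau_0)(\tau_1-\tau))_+^{N+1}$. Set $\chi(y,t)=\theta(\tau)$ and $K=\tilde\delta^2(\partial_t+\Delta)\chi$. Then $K$ vanishes unless $\tau_0\le\tau\le\tau_1$, and there
$$K=\theta'(\tau)(1+O(\eta^2))+O(\eta^2)\,\theta''(\tau).$$
Since $|\theta''|\le C(\theta')^{N/(N+1)}$, Young's inequality gives, for small $\eta$,
$$|K|\le C,\qquad K\ge\tfrac14\theta'(\tau)-C\eta^{2N+2}. \tag{3.7}$$

The function $\chi$ vanishes for small $t$. For $t\le1$ it is supported in a bounded set independent of $\lambda$. Let $\mu$ be the measure $\tilde\delta^{-2}dy\,dt$ on the layer $\{\tau_0\le\tau\le\tau_1,\ t\le1\}$. Integration by parts gives
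$$\int uK\,d\mu=\int(\chi u)(y,1)\,dy=o(\lambda)\quad\text{as }\lambda\to\infty. \tag{3.8}$$

Each vertical fiber of the layer has mass at most $\tau_1$. Over $y\in F$ we have $r(y)\le\delta(y)$, so (3.5) gives $0\le u\le C\lambda$ on the fiber. Over $y\notin F$, a nearest point $x\in F$ satisfies $|y-x|\le\delta(y)/\eta$ and $r(x)\le2\delta(y)$, so $|u|\le C_\eta\lambda$ on the fiber. Moreover $t\ge c\eta^2\operatorname{dist}(y,F)^2$ there, so $u/\lambda\to0$ uniformly on this fiber. Dominated convergence yields
$$\int u^-d\mu=o(\lambda),\qquad\int u^+d\mu\le C\lambda|F|+o(\lambda).$$
The disjoint sets $Q_{x_i}$ and (3.6) give $\int u^+\theta'(\tau)\,d\mu\ge c\lambda\eta^N|F|$. Insert these estimates and (3.7) into (3.8), divide by $\lambda$, and let $\lambda\to\infty$. We obtain
$$c\eta^N|F|\le C\eta^{2N+2}|F|,$$
which is false for small $\eta$. ∎

We now compare $u$ with the heat extension of a bounded function. For $a>0$ write
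$$J_aw(x,t)=t^{-N/2}\int e^{-a|x-y|^2/t}\,|w(y,t)|\,dy.$$

**Proposition 3.4** *Assume the hypothesis of Proposition 3.3 and let $a>0$. Up to a null set, $E$ is covered by countably many compact sets $F$ with the following property. There is a compactly supported $g\in L^\infty$ such that $w=u-G_t*g$ satisfies*
$$\lim_{t\to0}J_aw(x,t)=0,\qquad\int_0^1J_aw(x,t)\frac{dt}t<\infty\qquad\text{for almost every }x\in F.$$

**Proof.** Proposition 3.3 provides a covering by compact sets $F$ such that $|u(y,t)|\le Ce^{ad(y)^2/2t}$, where $d=\operatorname{dist}(\cdot,F)$. Using the regularized distance, choose a smooth $0\le\chi(y,t)\le1$ with $\chi=1$ where $d^2\le t$, with $\chi=0$ where $d^2\ge Ct$, and with $|\partial_t\chi|+|\nabla\chi|^2+|D^2\chi|\le C/t$.

Then $\chi u$ is bounded. The function $H=(\partial_t-\Delta)(\chi u)$ is supported where $t\le d^2\le Ct$, and $|H|\le C/t$ by interior estimates. Let $g_0$ be a weak-star limit point of $(\chi u)(\cdot,t)$ as $t\to0$, and put $g=g_0+\int_0^1H(\cdot,s)\,ds$. This function is bounded and has compact support. For $t\le1$, Duhamel's formula gives
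$$w(\cdot,t)=(1-\chi)u(\cdot,t)+\int_0^1\big(G_{t-s}1_{s<t}-G_t\big)*H(\cdot,s)\,ds.$$

For $s\le t/2$ we have $|G_{t-s}-G_t|\le C(s/t)G_{2t}$. For $s>t/2$ we estimate the two kernels separately. Recall that $s\le d(z)^2$ on the support of $H$, and that $\int|H(z,s)|\,ds\le C$. For the term $(1-\chi)u$ we use $d(y)\le|x-y|$ when $x\in F$. Altogether,
$$J_aw(x,t)\le Ct^{-N/2}\int\min\Big(1,\frac{d(z)^2}t\Big)e^{-c|x-z|^2/t}dz\qquad(x\in F).$$
At a density point of $F$ we have $d(z)=o(|z-x|)$, so the right side tends to zero. Its integral against $dt/t$ over $(0,1)$ is at most $C+C\int_{B(x,1)}d(z)^2|x-z|^{-N-2}dz$, which is finite for almost every $x\in F$. ∎

**Proof of Theorem 1.6.** Let $\zeta\in C_c^\infty$ equal $1$ near a closed ball. Then $G_t*((1-\zeta)T)\to0$ uniformly on that ball, so we may assume that $T$ has compact support. Apply Proposition 3.4, with $a=1/8$, to the set where $u(x,\cdot)$ is bounded on one side. For $|y-x|\le c\sqrt t$,
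$$|w(y,2t)|=|G_t*w(\cdot,t)(y)|\le C_c\,J_{1/8}w(x,t).$$
Thus $w$ has parabolic limit zero almost everywhere on $F$. The function $G_t*g$ has a parabolic limit at every Lebesgue point of $g$. ∎

## 4 General Mollifiers

For a general $\rho$, the hypotheses of Theorem 1.5 bound only a certain average of the heat extension over earlier times. The Mellin transform of this average may have infinitely many zeros, so it cannot simply be inverted. We show instead that, up to a bounded error, the present value can be recovered from much later complex times.

Let $\alpha=1/5$ and $\Sigma=\{t\in\mathbb C\setminus\{0\}:|\arg t|\le\alpha\}$. Fix $0<M<M'$ and a finite real measure $b$ on $(0,1]$ with
$$b((0,1])\ne0,\qquad\int s^{-M'}d|b|(s)<\infty. \tag{4.1}$$
Put $\mathcal B\phi(t)=\int\phi(ts)\,db(s)$. Let $X$ be the space of functions $\phi$, holomorphic near $\Sigma$, such that $\phi(t)=O(1+|t|^{-M})$ on $\Sigma$ and $\mathcal B\phi$ is bounded on $\Sigma$.

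**Lemma 4.1** *For every $L>1$ there are a finite complex measure $\mu$ on $\Sigma_L=\{s\in\Sigma:|s|\ge L\}$ and a constant $C$ such that*
$$\Big|\phi(t)-\int\phi(ts)\,d\mu(s)\Big|\le C\sup_\Sigma|\mathcal B\phi|\qquad\text{for all }\phi\in X,\ t>0.$$

**Proof.** By dilation we may take $t=1$. The function $|s|^{-1/2}\phi(s)$ belongs to $C_0(\Sigma_L)$. By the Hahn–Banach and Riesz theorems, it therefore suffices to prove that $|\phi(1)|\le C$ whenever $|\mathcal B\phi|\le1$ on $\Sigma$ and $|\phi(s)|\le|s|^{1/2}$ on $\Sigma_L$.

Put $\psi(\sigma)=\phi(Le^{-\sigma})$ for $|\operatorname{Im}\sigma|\le\alpha$, and let $\ell=\log L$. We must bound $\psi(\ell)$. Regard $b$ as a measure in the variable $\tau=-\log s\ge0$, and set
$$m(z)=\int e^{z\tau}db(\tau).$$
This function is bounded and holomorphic for $\operatorname{Re}z<M'$, and $m(0)\ne0$. We may normalize $b$ so that $|m|\le1$ there. Fix $M<M_1<M_2<M'$.

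*Step 1.* We construct a holomorphic function $\Omega$ on $\operatorname{Re}z>-2$ with the following properties:

* $|\Omega(z)|\le|z+3|^{-2}$, and $\Omega$ has no zeros in $\operatorname{Re}z>M_2$;
* $\Omega/m$ is holomorphic and bounded by $|z+3|^{-2}$ for $-1\le\operatorname{Re}z\le M_1$.

The zeros $z_j$ of $m$ in the strip $S=\{-2<\operatorname{Re}z<M_2\}$ satisfy $\sum(1+|z_j|^2)^{-1}<\infty$, by the Blaschke condition. Let $B_1$ and $B_2$ be the Blaschke products with these zeros in the half-planes $\operatorname{Re}z<M'$ and $\operatorname{Re}z>-M'-4$, respectively. Comparing the factors shows that $|B_2|\le|B_1|$ on $S$.

The function $v=-\log|m/B_1|$ is nonnegative and harmonic on $S$. Since $m/B_1$ is a bounded holomorphic function in a left half-plane, not identically zero, we have $\int v(iy)(1+y^2)^{-1}dy<\infty$. Harnack's inequality gives
$$v(x+iy)\le C\int_{y-1}^{y+1}v(iy')\,dy'\qquad(-1\le x\le M_1).$$
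Let $O$ be the outer function in $\operatorname{Re}z>-M'-4$ with boundary modulus $e^{-Kv(iy)}$. For $K$ large, $|O|\le e^{-v}$ when $-1\le\operatorname{Re}z\le M_1$. Then $\Omega=B_2O/(z+3)^2$ has the required properties.

*Step 2.* For $\operatorname{Re}z>M$ let $F_\pm(z)=\int_0^\infty\psi(p\pm i\alpha)e^{-zp}dp$. We claim that
$$|\Omega F_\pm|\le C\quad\text{for }\operatorname{Re}z\ge M', \tag{4.2}$$
with $C$ independent of $\phi$. For real $p$ define
$$V(p)=\int\psi(p+\tau\pm i\alpha)\,1_{p+\tau\ge0}\,db(\tau).$$
Our normalization gives $|V(p)|\le1$ for $p\ge0$, and $|V(p)|\le Ce^{|p|/2}$ for $p<0$. By (4.1) we also have $|V(p)|\le C_\phi e^{M'p}$ for $p<0$. On the line $\operatorname{Re}z=M_1$, Fubini's theorem gives
$$mF_\pm=V_1+V_2,\qquad V_1(z)=\int_0^\infty Ve^{-zp}dp,\quad V_2(z)=\int_{-\infty}^0Ve^{-zp}dp.$$
We have $|V_1|\le C$ on this line. The function $V_2$ is holomorphic and bounded for $\operatorname{Re}z\le M_1$, and $|V_2|\le C$ on $\operatorname{Re}z=-1$. Apply Cauchy's formula to $\Omega F_\pm$ in $\operatorname{Re}z>M_1$, and move the contour of the second term to the left:
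$$2\pi i\,\Omega F_\pm(z)=\int_{\operatorname{Re}w=M_1}\frac{\Omega(w)V_1(w)}{m(w)(z-w)}\,dw+\int_{\operatorname{Re}w=-1}\frac{\Omega(w)V_2(w)}{m(w)(z-w)}\,dw.$$
This proves (4.2).

*Step 3.* The function $-\log|\Omega|$ is nonnegative and harmonic for $\operatorname{Re}z>M_2$. By its Herglotz representation there is $c_0\ge0$ such that it equals $c_0\operatorname{Re}z+o(|z|)$ along every ray $z=M'+(\theta\mp i)s$, $s\to\infty$, with $\theta>0$. Fix $\theta$ with $\theta(\ell+c_0+1)\le\alpha/2$. By (4.2), $|F_\pm|\le Ce^{(c_0+1)\theta s}$ on these rays.

Cauchy's formula on the half-strip $\{\operatorname{Re}\sigma>0,\ |\operatorname{Im}\sigma|<\alpha\}$ reads
$$\psi(\ell)=\frac1{2\pi i}\oint\psi(\sigma)\,\frac{e^{-M'(\sigma-\ell)}}{\sigma-\ell}\,d\sigma.$$
The vertical side contributes at most $C$. On the side $\sigma=p\pm i\alpha$, write $(\sigma-\ell)^{-1}=\int e^{-w(\sigma-\ell)}dw$ along the ray $w=(\theta\mp i)s$. This is legitimate because $\operatorname{Re}(w(\sigma-\ell))\ge\alpha s/2$. By Fubini's theorem, this side contributes at most
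$$C\int_0^\infty e^{(\theta\ell-\alpha)s}\,\big|F_\pm(M'+(\theta\mp i)s)\big|\,ds\le C.\qquad∎$$

We combine this with the compactness argument of Section 3.

**Proposition 4.2** *Let $u=G_t*T$, where $T$ is a compactly supported distribution. Suppose that $\phi_x(t)=t\,\partial_tu(x,t)$ belongs to $X$ for every $x\in E$. Then $\phi_x$ is bounded on $(0,\infty)$ for almost every $x\in E$.*

**Proof.** The sets $\{x:\phi_x\in X,\ \sup_\Sigma|\mathcal B\phi_x|\le j\}$ are Borel. We may assume that $E$ is one of them, and prove the assertion at a density point, taken to be $0$. Put $w=\partial_tu$, $\beta=1/100$, and
$$W(r)=\sup_{y,t}\ t\,|w(y,t)|\,e^{-\beta(r^2+|y|^2)/t}.$$
This is finite because $tw$ obeys a bound of the form (3.2). It suffices to show that $W$ is bounded.

By Lemma 2.1 there is $C_0=C_0(N)$, which we take at least as large as the constant in that lemma, such that
$$|\tau w(\zeta,\tau)|\le CW(r)\,e^{C_0(r^2+|\zeta|^2)/|\tau|} \tag{4.3}$$
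for $\zeta\in\mathbb C^N$ and $\tau$ in a sector slightly wider than $\Sigma$. Choose $L>2$ with $C_0/L\le\beta/2$, and take $\mu$ from Lemma 4.1. The function
$$v(\zeta,t)=tw(\zeta,t)-\int ts\,w(\zeta,ts)\,d\mu(s)$$
is entire in $\zeta$, obeys the bound (4.3) for $t>0$, and is bounded on $E\times(0,\infty)$.

Suppose $W_n=W(r_n)\to\infty$. Choose $(y_n,t_n)$ with $t_n|w(y_n,t_n)|\ge\frac12W_ne^{\beta R_n^2/t_n}$, where $R_n^2=r_n^2+|y_n|^2$. As in Proposition 3.2, $t_n\to0$ and $R_n\to0$. Apply Lemma 2.2 to $v(\cdot,t_n)$ in the ball of radius $R_n$ about $y_n$, with $5C_0\vartheta\le\beta/2$. For large $n$ this gives $|v(y_n,t_n)|\le CW_ne^{\beta R_n^2/2t_n}$. The integral in the definition of $v$ obeys the same bound, by (4.3) and the choice of $L$. Therefore $R_n^2/t_n\le K$ for some $K$.

By (4.3), a subsequence of $t_nw(\sqrt{t_n}\,z,t_n\tau)/W_n$ converges locally uniformly on $\mathbb C^N\times\Sigma$ to a caloric function $w_\infty$ with $w_\infty(\cdot,1)\not\equiv0$. By the density of $E$ at $0$ and dominated convergence, for real $z$ and $\tau>0$,
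$$\tau|w_\infty(z,\tau)|\le e^{\beta(K+|z|^2)/\tau},\qquad w_\infty(z,\tau)=\int s\,w_\infty(z,\tau s)\,d\mu(s). \tag{4.4}$$

For a spatial multi-index $\gamma$, interior estimates show that
$$A_\gamma=\sup_{z\in\mathbb R^N,\ \tau\ge1}\tau^{1+|\gamma|/2}\,|\partial^\gamma w_\infty(z,\tau)|\,e^{-4\beta|z|^2/\tau}<\infty.$$
Differentiate the identity in (4.4), and estimate the integrand by Lemma 2.1 with $t=\tau|s|$ and $A=A_\gamma(t/2)^{-1-|\gamma|/2}$. This yields
$$A_\gamma\le C(2/L)^{|\gamma|/2}A_\gamma,$$
with $C$ independent of $\gamma$. Hence $A_\gamma=0$ for large $|\gamma|$, and $w_\infty$ is a caloric polynomial for $\tau\ge1$. By (4.4) this polynomial is $O(1/\tau)$ on $\{|z|^2\le\tau\}$ as $\tau\to\infty$, so it vanishes identically. This contradicts $w_\infty(\cdot,1)\not\equiv0$. ∎

We can now pass from $\rho$ to the Gaussian.

**Proposition 4.3** *Let $f\in L^1(\mathbb R^N)$ have compact support. Under hypothesis (i) of Theorem 1.5, $G_t*\nabla f(x)$ is bounded in $t$ for almost every $x\in E$. Under hypothesis (ii), the same holds for $G_t*\Delta f(x)$.*

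**Proof.** After scaling, the image $\nu$ of $\rho$ under $h\mapsto|h|$ is carried by $(0,1]$. Fix $x\in E$ at which $f$ and its Hardy–Littlewood maximal function are finite. In case (i) put $k=1$, $T=\partial_if$, and
$$S(s)=\fint_{S^{N-1}}\big(f(x+s\omega)-f(x)\big)\,\omega_i\,d\omega.$$
In case (ii) put $k=2$ and $T=\Delta f$, and omit the factor $\omega_i$. Let $Z(\epsilon)=\int S(\epsilon s)\,d\nu(s)$. The integrals of $|S|$, and hence those of $|Z|$, over the intervals $(\epsilon,2\epsilon)$ against $ds/s$ are uniformly bounded. The hypothesis says that $Z(\epsilon)=O(\epsilon^k)$ as $\epsilon\to0$. Therefore
$$\int_\epsilon^{2\epsilon}|Z(s)|\frac{ds}s\le C\epsilon^k\quad\text{for all }\epsilon>0. \tag{4.5}$$

Let $u=G_t*T$. For $j=0,1$ and $t\in\Sigma$, polar coordinates give
$$t^j\partial_t^ju(x,t)=t^{-k/2}\int_0^\infty S(s)\,\kappa_j(s/\sqrt t)\frac{ds}s=O(|t|^{-k/2}),$$
where $\kappa_j(s)$ is $s^Ne^{-s^2/4}$ times a polynomial. Let $b$ be the image of $s^kd\nu(s)$ under $s\mapsto s^2$. By (1.2) and the moment hypothesis, $b$ satisfies (4.1) with $M=k/2$ and $M'=(k+a)/2$. By Fubini's theorem and (4.5),
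$$\mathcal B\big(t^j\partial_t^ju(x,\cdot)\big)(t)=t^{-k/2}\int_0^\infty Z(s)\,\kappa_j(s/\sqrt t)\frac{ds}s=O(1)\quad\text{on }\Sigma. \tag{4.6}$$

The case $j=1$ and Proposition 4.2 show that, for almost every $x\in E$, we have $|u(x,ts)-u(x,t)|\le C\log(1/s)$ for $t>0$ and $0<s\le1$. Hence $\mathcal Bu(x,t)=b((0,1])\,u(x,t)+O(1)$. The case $j=0$ of (4.6) now shows that $u(x,t)$ is bounded. ∎

## 5 Application to Differentiability

It remains to turn bounds on Gaussian means into Taylor expansions.

**Proposition 5.1** *Let $A$ be elliptic of order $k$, and let $f\in L^1(\mathbb R^N;\mathbb R^d)$ have compact support. Suppose that for every $x\in E$ each component of $G_t*Af(x)$ is bounded on one side as $t\to0$. Then $f$ is approximately differentiable of order $k$ at almost every $x\in E$, and $G_t*\partial^\gamma f(x)\to\partial^\gamma P_x$ for $|\gamma|=k$.*

**Proof.** *Step 1.* We show that $G_t*\partial^\gamma f(x)$ is bounded as $t\to0$, for $|\gamma|=k$ and almost every $x\in E$.

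Let $Q$ be a positive multiple of $\det(A(\xi)^TA(\xi))$. It is homogeneous of degree $2\ell$, where $\ell=kd$, and we normalize it so that $0<Q(\xi)\le|\xi|^{2\ell}$ for $\xi\neq0$. By Cramer's rule, each component of $\partial^\gamma f$ is a sum of terms $m(D)T$. Here $T$ is a component of $Af$, and $m=P/Q$ with $P$ a homogeneous polynomial of degree $2\ell$. Define the entire function
$$\Phi(\zeta)=P(\zeta)\,e^{-\zeta\cdot\zeta}\sum_{j\ge0}\frac{\big((\zeta\cdot\zeta)^\ell-Q(\zeta)\big)^j}{\Gamma(\ell(j+1))}.$$
Termwise integration gives
$$m(\xi)=\int_0^\infty\Phi(\sqrt s\,\xi)\frac{ds}s. \tag{5.1}$$

Write $\zeta=\xi+i\eta$. By homogeneity and continuity, $|(\zeta\cdot\zeta)^\ell-Q(\zeta)|^{1/\ell}\le q|\xi|^2+C|\eta|^2$ for some $q<1$. Hence $|\Phi(\zeta)|\le C|\zeta|^2e^{-c|\xi|^2+C|\eta|^2}$. With $\tau=s+t$, the symbol $\sigma_{s,t}(\zeta)=\Phi(\sqrt s\,\zeta)e^{-t\zeta\cdot\zeta}$ therefore satisfies
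$$|\sigma_{s,t}(\zeta)|\le C\,\frac s\tau\,e^{-2c_1\tau|\xi|^2+C\tau|\eta|^2}$$
for some $c_1\in(0,1/2)$. A shift of contour shows that the inverse Fourier transform of $\sigma_{s,t}(\xi)e^{c_1\tau|\xi|^2}$ is bounded by $C(s/\tau)\tau^{-N/2}e^{-c|y|^2/\tau}$. Thus there is $a>0$ such that, for every compactly supported distribution $S$ with heat extension $w$,
$$|\sigma_{s,t}(D)S(x)|\le C\,\frac s{s+t}\,J_aw\big(x,c_1(s+t)\big).$$
For $s\ge1$ we also have $|\sigma_{s,t}(D)S|\le C_Ss^{-N/2}$, because $\hat S$ has polynomial growth. By (5.1),
$$\sup_{0<t\le1}|G_t*m(D)S(x)|\le C_S+C\int_0^1J_aw(x,\tau)\frac{d\tau}\tau.$$

Take $F$ and $g$ from Proposition 3.4, applied to $G_t*T$ with this value of $a$, and put $S=T-g$. The right side is then finite almost everywhere on $F$. Since $m(D)g\in L^2$, the function $G_t*m(D)g(x)$ is also bounded in $t$ for almost every $x$. This completes Step 1.

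*Step 2.* Let $U=G_t*f$. By Step 1 and Theorem 1.6, almost every point of $E$ lies in the measurable set $E'$ of Lebesgue points of $f$ at which $D^kU$ has a parabolic limit. At such a point $x$, interior estimates give $D^{k+j}U=o(t^{-j/2})$ in every parabolic region, for each $j\ge1$. Put
$$V=\sum_{j=0}^{k-1}\frac{(-t)^j}{j!}\Delta^jU,\qquad\text{so that}\qquad\partial_tV=\frac{(-t)^{k-1}}{(k-1)!}\Delta^kU.$$

For $|\gamma|<k$ we get $\partial_t\partial^\gamma V(x,t)=o(t^{(k-|\gamma|)/2-1})$. Hence there are constants $c_\gamma(x)$ with
$$\partial^\gamma V(x,t)=c_\gamma(x)+o(t^{(k-|\gamma|)/2}),$$
and $c_0(x)=f(x)$ because $x$ is a Lebesgue point. For $|\gamma|=k$, the functions $\partial^\gamma V$ and $\partial^\gamma U$ have the same parabolic limit $c_\gamma(x)$. Let $P_x(y)=\sum_{|\gamma|\le k}c_\gamma(x)(y-x)^\gamma/\gamma!$. Taylor's formula gives
$$V(y,|y-x|^2)=P_x(y)+o(|y-x|^k).$$

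By Egorov's theorem, $E'$ is, up to a null set, a countable union of measurable sets $K$ on which $V(y,t)=f(y)+o(t^{k/2})$ uniformly. For $x\in K$ we conclude that $f(y)=P_x(y)+o(|y-x|^k)$ as $y\to x$ in $K$. Almost every point of $K$ is a density point of $K$. ∎

**Proof of Theorems 1.3 and 1.4.** The statements are local, so we may assume that $f$ has compact support. Then $A(f*\varphi_r)(x)$ is bounded for $r$ bounded away from zero, and the one-sided bounds hold for all $r>0$. The identity
$$\int_0^\infty(s-|h|^2)_+^\kappa\,e^{-s/4t}ds=\Gamma(\kappa+1)(4t)^{\kappa+1}e^{-|h|^2/4t}$$
gives
$$G_t*Af(x)=c\int_0^\infty A(f*\varphi_r)(x)\,\Big(\frac r{\sqrt t}\Big)^{N+2\kappa+2}e^{-r^2/4t}\,\frac{dr}r.$$
The integral converges absolutely because $|D^k\varphi_r|\le Cr^{-N-k}$. The weight is positive and its total mass does not depend on $t$. So the one-sided bounds pass to $G_t*Af(x)$, and Proposition 5.1 proves Theorem 1.4.

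For $A=\nabla$ and $\kappa=1$, the quantity $\nabla(f*\varphi_r)$ is a constant multiple of $D_rf$. This gives Theorem 1.3. ∎

**Proof of Theorem 1.5.** Since $\rho$ has compact support, we may again assume that $f$ does. Apply Proposition 4.3, and then Proposition 5.1 with $A=\nabla$ or $A=\Delta$. ∎

We close with the two examples announced in the introduction. Let $\psi_j\not\equiv0$ be smooth and $\mathbb Z^N$-periodic, with $0\le\psi_j\le1$ and support within distance $10^{-j}$ of $\mathbb Z^N$. Let $c_j$ be its mean. For any positive integers $n_j$, the set
$$E=\{x\in[0,1]^N:\operatorname{dist}(n_jx,\mathbb Z^N)\ge2\cdot10^{-j}\text{ for all }j\ge1\}$$
has measure at least $1/2$.

**Counterexample 5.2** *There is a continuous $f$ with $D_rf\to0$ on $E$ which is $L^1$-differentiable at almost no point of $E$.*

Take $f=\sum f_j$, where $f_j(x)=a_j\psi_j(n_jx)\cos(m_jx_1)$. The parameters are chosen in the following order.

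1. Choose $a_j>0$ with $\sum_{i>j}a_i\le a_jc_j/10$.
2. Choose $n_j$ so large that $n_ja_jc_j\to\infty$, and that the cubes of side $1/n_j$ centered in $E$ miss the supports of $\psi_i(n_i\,\cdot)$ for $i<j$.
3. By the Riemann–Lebesgue lemma, choose $m_j$ so large that $|f_j|$ has mean at least $a_jc_j/2$ on each of these cubes, and $|D_rf_j|\le2^{-j}$ on $E$ for $r\le1$. This is possible because $D_rf_j=0$ on $E$ for $r<10^{-j}/n_j$.

Then $D_rf\to0$ on $E$. Since $f=0$ on $E$, an $L^1$-derivative at a density point of $E$ would have to vanish. But the mean of $|f|$ on the cube of side $1/n_j$ about that point is at least $2a_jc_j/5$, which is not $O(1/n_j)$.

**Counterexample 5.3** *A lower bound on $\Delta^\rho_\epsilon f$ does not suffice in Theorem 1.5(ii).*

Let $f_0$ be a bounded function, Hölder continuous with some exponent $\sigma>0$, which is nowhere approximately differentiable. Take $n_j=2^j$ and
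$$f(x)=f_0(x)+K\sum_j2^{-j\sigma}\psi_j(2^jx)/c_j.$$
The sum is nonnegative, locally integrable, and zero on $E$. Its mean over any ball of small radius $r$ is at least $cr^\sigma$. For large $K$ we therefore have $\fint_{B(x,r)}f\ge f(x)$ for all $x\in E$ and all small $r$. Yet $f=f_0$ on $E$, so $f$ is approximately differentiable at almost no point of $E$.
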